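\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
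\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\title[Heights of Special Points of Arbitrary Conductor]{Heights of Special Points of Arbitrary Conductor on Quaternionic Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Shimura variety of a quaternion algebra $B$ over a totally real field $F$, at any parahoric level. We prove an exact formula for the height of every special point of $X$, with no condition on the ramification of $B$ or on the conductor of the point. The height is a combination of Faltings heights, the discriminants of $F$ and of the level, and local terms at the primes dividing the conductor. We give a finite formula for every local term. We evaluate it in closed form at all primes unramified over $\Q$, and at all primes when $\dim X\le 2$. This also extends the Nakkajima--Taguchi formula to CM abelian varieties with maximal real multiplication.
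\end{abstract}

\maketitle

\section{Introduction}

This article determines the height of an arbitrary special point on a quaternionic Shimura variety. Such a point gives a CM extension $E/F$ inside the quaternion algebra $B$, a partial CM-type $\phi$ of $E$, and a conductor. Yuan and Zhang \cite{YZ18} computed the height on Shimura curves when the conductor is trivial and no prime ramifies in both $E$ and $B$. Zhao \cite{Zha23} treated all dimensions, for maximal level and trivial conductor, when every finite prime ramified in $B$ is also ramified in $E$. For general special points, Guo and Zhao \cite{GZ26} express the height through Faltings heights up to an error logarithmic in the discriminant and the level index. Our formula has no error term. It holds for every $B$, every parahoric level and every conductor, and it includes $p=2$ and wildly ramified primes.

\subsection{Statement of Main Theorem}

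Let $F$ be totally real of degree $g$ and discriminant $d_F$. Let $B/F$ be a quaternion algebra, let $\Sigma$ be the set of real places where it splits, and assume $r\coloneqq|\Sigma|\ge1$. Let $R\subset B$ be a hereditary $\OO_F$-order, that is, an Eichler order of squarefree level. Write $\mf d_R$ for its reduced discriminant and $d_R\coloneqq N\mf d_R$. Put $G\coloneqq\Res_{F/\Q}B^\times$ and $U\coloneqq\widehat R^\times$. These are all the levels which are parahoric at every prime, and $U$ is maximal exactly when $R$ is. The Shimura variety has complex points
\[X_U(\C)=G(\Q)\backslash(\mc H^\pm)^\Sigma\times G(\mathbb A_f)/U.\]
Let $\mc X_U$ be an integral model obtained by Carayol's method; Definition \ref{def:model} says precisely what this means. Let $\widehat{\mc L}_U$ be its relative dualizing sheaf, with the metric $\|\bigwedge_\sigma dz_\sigma\|=\prod_\sigma2|\mathrm{Im}\,z_\sigma|$ at every archimedean place. The height $h_{\widehat{\mc L}_U}(P)$ is the Arakelov degree along $P$ divided by the degree over $\Q$ of a field of definition.

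Let $P=[z,b]$ be a special point. The homomorphism $h_z\colon\C^\times\to G(\R)$ factors through $(E\otimes\R)^\times$ for a unique CM extension $E/F$ in $B$. It identifies $E\otimes_{F,\sigma}\R$ with $\C$ for each $\sigma\in\Sigma$, and so defines a partial CM-type $\phi\subset\Hom(E,\C)$ above $\Sigma$. Write $B\cap b\widehat Rb^{-1}=R_1\cap R_2$ with $R_i$ maximal, and define the \emph{conductors} $\mf c_1,\mf c_2$ of $P$ by
\[E\cap R_i=\OO_F+\mf c_i\OO_E.\]
At each prime their two exponents are well defined up to order. For maximal $U$ we have $\mf c_1=\mf c_2$. For a full CM-type $\Phi$, let $h(\Phi)$ be the stable Faltings height of an abelian variety of type $(\OO_E,\Phi)$, for the norm $\|\alpha\|^2=(2\pi)^{-g}|\int\alpha\wedge\bar\alpha|$.

The conductors enter through the following local terms. Let $\mf p\mid p$ be a prime of $F$ with uniformizer $\pi$, and normalize valuations by $v(p)=1$. Let $\psi\subset\Hom(E_{\mf p},\overline\Q_p)$ satisfy $\psi\cap\bar\psi=\varnothing$. Take a $p$-divisible group $H_0$, over the integers of a large finite extension of $W(\overline{\mathbb F}_p)[1/p]$, with complex multiplication of type $(\OO_{E,\mf p},\psi)$. Identify its Tate module with $\OO_{E,\mf p}$, and let $G_n\subset H_0$ be the closure of the subgroup $\pi^{-n}\OO_{F,\mf p}/\OO_{F,\mf p}$. Define $\delta_n(\psi)$ to be the valuation of the Fitting ideal of the module $\omega_{G_n}$ of invariant differentials. For an ideal $\mf c\subset\OO_F$, set
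\[\Delta(\phi,\mf c)\coloneqq\sum_{\mf p^n\|\mf c}\ \avg_{\iota}\ \delta_n\big((\iota\phi)_{\mf p}\big)\log p.\]
Here $\iota$ runs over the embeddings into $\overline\Q_p$ of the Galois closure of $E$ in $\C$, and $(\iota\phi)_{\mf p}$ consists of the $\iota\tau$ with $\tau\in\phi$ which induce $\mf p$ on $F$.

\begin{thm}\label{thm:main}
For every $B$, every hereditary order $R$ and every special point $P$,
\begin{align*}
\frac12h_{\widehat{\mc L}_U}(P)={}&\frac1{2^{g-r}}\sum_{\Phi\supset\phi}h(\Phi)-\frac{g-r}{g2^g}\sum_\Phi h(\Phi)+\frac r{4g}\log(d_Fd_R)\\
&+\frac r{4g}\log N(\mf c_1\mf c_2)-\frac12\Delta(\phi,\mf c_1)-\frac12\Delta(\phi,\mf c_2),
\end{align*}
where $\Phi$ runs over full CM-types of $E$.
\end{thm}

For trivial conductors the second line vanishes. The Faltings heights then occur as in \cite[Thm.~1.1]{Zha23}, but our discriminant term is different and does not involve $E$. The modular curve distinguishes the two statements. On its usual model the classical Kodaira--Spencer isomorphism gives $\frac12h_{\widehat{\mc L}_U}(P)=h(\Phi)$, in agreement with Theorem \ref{thm:main}. The formula as printed in \cite{Zha23} has an additional $\frac14\log d_E$.

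Theorem \ref{thm:length} below computes $\delta_n(\psi)$ in all cases from the length of one explicit Artinian ring. Our second main result evaluates it. Let $e$ and $e_E$ be the ramification indices over $\Q_p$ of $F_{\mf p}$ and of a factor of $E_{\mf p}$. Put $q=p^f\coloneqq N\mf p$ and $k\coloneqq|\psi|$. If $k=0$ then $\delta_n(\psi)=0$, so assume $k\ge1$. Write $[\tau]\colon\OO_{E,\mf p}\to\overline{\mathbb F}_p$ for the reduction of $\tau$, write $[\tau]_F$ for its restriction to $\OO_{F,\mf p}$, and let $\Fr$ be the $p$-th power map. Set
\begin{gather*}
\lambda(\tau,\tau')\coloneqq\min_{x\in\OO_{E,\mf p}}v(\tau x-\tau'x),\qquad
w(\tau)\coloneqq\frac1{e_E}\sum_{i\ge1}\frac{\#\{\tau'\in\psi:\Fr^i[\tau]=[\bar\tau']\}}{p^i},\\
\delta_\infty(\psi)\coloneqq\sum_{\{\tau,\tau'\}\subset\psi}\lambda(\tau,\bar\tau')+\sum_{\tau\in\psi}w(\tau).
\end{gather*}
Sums over $\{\tau,\tau'\}$ are always over two-element subsets.

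\begin{thm}\label{thm:local}
Let $n\ge1$ and write $\delta_n=\delta_n(\psi)$.
\begin{enumerate}
\item Suppose that the $[\tau]_F$ for $\tau\in\psi$ are distinct. Let $s_n(\tau)$ be the $n$-th smallest integer $i\ge1$ such that $\Fr^{-i}[\tau]_F=[\tau']_F$ for some $\tau'\in\psi$. Then
\[\delta_n=\sum_{\tau\in\psi}\big(1-p^{-s_n(\tau)}\big)w(\tau).\]
\item Suppose that $k=2$ and $\psi=\{\tau,\tau'\}$ with $[\tau]_F=[\tau']_F$. Put $\kappa\coloneqq e\lambda(\tau,\bar\tau')$. Then
\[\delta_n=\begin{dcases}
\frac{q-1}e\sum_{i\ge1}q^{-i}\min(n,\kappa+2i-2)&\text{if }\kappa>0,\\
\frac2{e(q+1)}\sum_{i=0}^{n-1}q^{-\lfloor i/2\rfloor}&\text{if $\kappa=0$ and $\mf p$ is inert in $E$,}\\
0&\text{if $\kappa=0$ and $\mf p$ splits in $E$.}
\end{dcases}\]
\item For every $\psi$ we have $0\le\delta_\infty-\delta_n\le p^{-\lfloor n/n_0\rfloor}\delta_\infty$, where $n_0\coloneqq k+\lfloor e\delta_\infty\rfloor$. As soon as $\delta_\infty-\delta_n<(p-1)/(eq)$, we have
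\[\delta_\infty-\delta_{n+k}=q^{-1}(\delta_\infty-\delta_n).\]
\item For $k=3$, there are two types of the same $E_{\mf p}$ which have the same reductions $[\tau]$ and the same distances $\lambda$, but different values of $\delta_1$.
\end{enumerate}
\end{thm}

Part (1) applies whenever $\mf p$ is unramified over $\Q$. Parts (1) and (2) together cover every prime on a curve or a surface. Part (4) shows that in higher dimension no formula in these invariants can hold at all ramified primes. There we have the finite formula of Theorem \ref{thm:length}, and part (3) reduces the whole sequence $(\delta_n)$ to finitely many terms.

\begin{cor}\label{cor:faltings}
Let $A$ be an abelian variety of dimension $g$ and CM-type $(E,\Phi)$ with $E\cap\End(A)=\OO_F+\mf c\OO_E$. Then
\[h(A)=h(\Phi)+\tfrac12\log N\mf c-\Delta(\Phi,\mf c).\]
At a prime $\mf p^n\|\mf c$ unramified over $\Q$, the local terms are $\delta_n=(1-p^{-n})\delta_\infty$.
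\end{cor}
\begin{proof}
An $\OO_F$-lattice in $E$ is locally free over its ring of multipliers. So the largest $\OO_E$-stable sublattice of $H_1(A,\Z)$ gives an isogeny $A_0\to A$ of degree $N\mf c$, whose kernel is locally the product of the groups $G_n$. Now apply the isogeny formula \cite[Lem.~5]{Fal83}. For a full CM-type and $e=1$ we have $s_n(\tau)=n$.
\end{proof}

\begin{cor}\label{cor:L}
We always have
\[0\le\Delta(\phi,\mf c)\le\frac12\log d_F+r\sum_{p\mid N\mf c}\frac{\log p}{p-1}.\]
Suppose moreover that the fields $\tau(E)F^{\Gal}$ for $\tau\in\phi$ are distinct, which is automatic for $r=1$. Let $\eta$ be the quadratic character of $E/F$, let $L(s,\eta)$ be its finite $L$-function, and let $d_{E/F}$ be the norm of the relative discriminant. Then
\[h_{\widehat{\mc L}_U}(P)=-\frac rg\frac{L'(0,\eta)}{L(0,\eta)}+\frac r{2g}\log\frac{d_RN(\mf c_1\mf c_2)}{d_{E/F}}-\Delta(\phi,\mf c_1)-\Delta(\phi,\mf c_2).\]
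\end{cor}
\begin{proof}
We have $0\le\delta_n\le\delta_\infty$ and $w(\tau)\le1/(p-1)$. By Lemma \ref{lem:disc}, the terms $\lambda(\tau,\bar\tau')$ contribute at most $\frac12\log d_F$ in total. For the formula, combine Theorem \ref{thm:main} and the last assertion of Proposition \ref{prop:partial} with the averaged Colmez formula of \cite{AGHM18,YZ18}:
\[\frac1{2^g}\sum_\Phi h(\Phi)=-\frac12\frac{L'(0,\eta)}{L(0,\eta)}-\frac14\log(d_{E/F}d_F).\qedhere\]
\end{proof}

For $r=1$, maximal level and trivial conductor, this is the formula of \cite[Thm.~1.7]{YZ18}, now without a ramification hypothesis. An expression of the Faltings heights in Theorem \ref{thm:main} through $L$-functions for all $\phi$ would be the Colmez conjecture, which we do not prove.

\subsection{Motivation}

Upper bounds for heights of special points give the large Galois orbits needed for the Andr\'e--Oort conjecture (see \cite{Tsi18,PST21}). For that purpose logarithmic errors are harmless, and the comparisons in \cite{PST21,GZ26}, which apply to general Shimura varieties, allow them. Exact formulas are needed for the Colmez conjecture. The formula for curves is one half of the proof of its averaged form in \cite{YZ18}, and Zhao \cite{Zha25} reduces the conjecture for Faltings heights to heights on quaternionic surfaces.

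For elliptic curves, the dependence on the conductor was found by Nakkajima and Taguchi \cite{NT91}. The same local terms occur on Shimura curves over $\Q$ (see \cite{KRY04}), and in Guo's formula for small CM cycles on unitary Shimura varieties (see \cite{Guo26b}). They are the case $k=1$ of Theorem \ref{thm:local}, where the formal group has dimension one. In higher dimension, Mocz \cite{Moc17} used Kisin modules to study the change of Faltings height in a CM isogeny class, and obtained formulas for certain abelian surfaces. We take the idea of using Kisin modules from her work.

\subsection{Idea of the Proof}

As in \cite{YZ18,Zha23}, we pass to a Shimura variety of PEL type and use a Kodaira--Spencer map. Those articles build the PEL datum from $E$. We instead fix a prime $p$ and use an imaginary quadratic field $K$ split at $p$, following Carayol \cite{Car86}. The local model is then a complete intersection, and the Kodaira--Spencer map can be computed at one point of each component of its special fiber. Related computations appear in \cite{Dia21,Guo23,Guo26a}. Colmez's linear relations among periods \cite{Col93} remove $K$ from the answer. This proves the theorem modulo the logarithms of primes other than $p$. As in \cite{AGHM18}, the linear independence of these logarithms then gives an exact equality.

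For the local terms, the Frobenius on the Kisin module of $H_0$ is a product of Eisenstein polynomials with coefficients in $\OO_{E,\mf p}$. We show that $\delta_n$ is governed by the ideal generated by the two coordinates of a high iterate of this Frobenius. Multiplying by one more factor changes the ideal in a controlled way, which gives parts (1) and (3) of Theorem \ref{thm:local}. Part (2) uses a Euclidean algorithm on Newton polygons.

\subsection{Structure of the Article}

Section \ref{sec:heights} expresses Faltings heights through Colmez's heights. Sections \ref{sec:shimura} and \ref{sec:models} describe the Shimura varieties and their integral models. Section \ref{sec:local} is purely local and proves Theorem \ref{thm:local}. We compute the Kodaira--Spencer map in Section \ref{sec:KS} and prove Theorem \ref{thm:main} in Section \ref{sec:points}.

\section{CM-types and Faltings Heights}\label{sec:heights}

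Outside Section \ref{sec:local}, $L\subset\C$ denotes a sufficiently large number field, and $\deg$ is the Arakelov degree over $\OO_L$ divided by $[L:\Q]$.

\subsection{Discriminants}

For distinct embeddings $\tau,\tau'$ of a number field $M$ into $L$, let $\mf a(\tau,\tau')\subset\OO_L$ be the ideal generated by the $\tau x-\tau'x$ with $x\in\OO_M$. For a set $S$ of embeddings, put
\[\mf a(S)\coloneqq\prod_{\{\tau,\tau'\}\subset S}\mf a(\tau,\tau'),\qquad a(S)\coloneqq\frac{\log N\mf a(S)}{[L:\Q]}.\]
For a module $D$ over $\OO_M\otimes\OO_L$, let $D_\tau$ be its base change along $\tau\colon\OO_M\otimes\OO_L\to\OO_L$.

\begin{lem}\label{lem:disc}
If $D$ is locally free of rank $m$, its image in $\bigoplus_{\tau\in S}D_\tau$ has determinant $\mf a(S)^m\bigotimes_{\tau\in S}\det D_\tau$. In particular $a(\Hom(M,L))=\frac12\log d_M$. If $\tau,\tau'$ are embeddings of $E$ above distinct embeddings $\sigma,\sigma'$ of $F$, then
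\[a(\{\tau,\bar\tau\})=\frac1{2g}\log d_{E/F},\qquad\mf a(\sigma,\sigma')=\mf a(\tau,\tau')\,\mf a(\tau,\bar\tau').\]
\end{lem}
\begin{proof}
Complete at a prime of $L$. The ideal $\mf a(\tau,\tau')$ is trivial if $\tau,\tau'$ have different reductions. Otherwise it is generated by $\tau\theta-\tau'\theta$, for a uniformizer $\theta$ at the induced prime of $M$. Each local factor of $\OO_M\otimes\OO_L$ is generated by such a $\theta$, so the first claim is a Vandermonde determinant. The ideal $\mf a(\tau,\bar\tau)$ is the image of the relative different.

The last identity is clear if $\sigma,\sigma'$ have different reductions, or if $E/F$ is unramified at the prime. In the remaining case
\[(\tau\theta-\tau'\theta)(\tau\theta-\bar\tau'\theta)=(\sigma'-\sigma)(\theta\bar\theta)-\tau(\theta)\,(\sigma'-\sigma)(\theta+\bar\theta).\]
The first term on the right generates $\mf a(\sigma,\sigma')$, and the second has larger valuation.
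\end{proof}

\subsection{Decomposition of Heights}

Let $M$ be a CM field and let $\mc A/\OO_L$ be an abelian scheme of type $(\OO_M,\Psi)$. Its de Rham homology $D$ is locally free of rank one over $\OO_M\otimes\OO_L$. At each archimedean place, complex conjugation on Betti homology exchanges the lines $D_\rho$ and $D_{\bar\rho}$. Metrize their ratio by $\|\bar x\otimes x^{-1}\|=1$ and set
\[\hgt(\Psi,\rho)\coloneqq\tfrac12\deg(D_{\bar\rho}\otimes D_\rho^{-1}).\]
This metric is the one induced by the Hodge metric of any polarization compatible with $M$. For a partial CM-type $\Psi$, let $\varepsilon_\Psi$ be the function which is $1$ on $\Psi$, is $-1$ on $\bar\Psi$, and vanishes elsewhere.

\begin{thm}[{\cite[Lem.~II.2.9, Thm.~II.2.10]{Col93}}]\label{thm:colmez}
The number $\hgt(\Psi,\rho)$ depends only on $(\Psi,\rho)$ and is invariant under $\Gal(\overline\Q/\Q)$. Let $\Psi_i$ be full CM-types of CM fields $M_i$, let $\rho_i\colon M_i\to\C$, and let $m_i\in\Q$. If $\sum_im_i\varepsilon_{\Psi_i}(\gamma\rho_i)=0$ for all $\gamma\in\Gal(\overline\Q/\Q)$, then $\sum_im_i\hgt(\Psi_i,\rho_i)=0$.
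\end{thm}

Up to a global sign, our $2\hgt(\Psi,\rho)$ is the difference of Colmez's heights at $\rho$ and $\bar\rho$. We extend the definition to products of CM fields factor by factor.

For a partial CM-type $\phi$ of $E$, let $\hgt(\phi,\tau)$ be the average of $\hgt(\Phi,\tau)$ over $\Phi\supset\phi$. The corresponding average of $\varepsilon_\Phi$ is $\varepsilon_\phi$. With $\Sigma=\phi|_F$ and $r=|\phi|$, put
\[h(\phi)\coloneqq\frac1{2^{g-r}}\sum_{\Phi\supset\phi}h(\Phi)-\frac{g-r}{g2^g}\sum_\Phi h(\Phi).\]
The next identity is a form of \cite[\S2]{Zha25}. For its last assertion, compare \cite{BM18}.

\begin{prop}\label{prop:partial}
We have
\[h(\phi)=\sum_{\tau\in\phi}\hgt(\phi,\tau)+a(\phi)-\frac12a(\Sigma)-\frac r{4g}\log(d_{E/F}d_F).\]
If the fields $\tau(E)F^{\Gal}$ for $\tau\in\phi$ are distinct, then $h(\phi)=\frac r{g2^g}\sum_\Phi h(\Phi)$.
\end{prop}
\begin{proof}
Call the right side $h'(\phi)$. First let $\phi=\Phi$ be full. The trace $(2\pi i)^{-g}\int$ trivializes $\det D$ over $\OO_L$. So the square of the Faltings line bundle is isometric to $\det D\otimes(\det\Lie\mc A)^{-2}$ with its Hodge metric. Since $\Lie\mc A$ is the image of $D$ in $\bigoplus_{\tau\in\Phi}D_\tau$, Lemma \ref{lem:disc} gives
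\[2h(\Phi)=2\sum_{\tau\in\Phi}\hgt(\Phi,\tau)-\tfrac12\log d_E+2a(\Phi).\]
As $d_E=d_F^2d_{E/F}$, this says that $h(\Phi)=h'(\Phi)$.

In general, Theorem \ref{thm:colmez} gives $\hgt(\phi,\tau)=\sum_{\tau'\in\phi}\hgt(\{\tau'\},\tau)$. Together with Lemma \ref{lem:disc}, this yields $h'(\phi)=rc+\sum_{\{\tau,\tau'\}\subset\phi}b(\tau,\tau')$, where $c$ depends only on $E$ and
\[b(\tau,\tau')=\hgt(\{\tau\},\tau')+\hgt(\{\tau'\},\tau)+\tfrac12a(\{\tau,\tau'\})-\tfrac12a(\{\tau,\bar\tau'\}).\]
The function $b$ is Galois invariant and changes sign when either argument is conjugated. So the average of $h(\Phi)$ over $\Phi\supset\phi$ is $h'(\phi)+(g-r)c$, and the average over all $\Phi$ is $gc$. Hence $h(\phi)=h'(\phi)$. Under the last hypothesis, for each pair in $\phi$ some Galois element fixes $\tau$ and conjugates $\tau'$, and therefore $b(\tau,\tau')=0$.
\end{proof}

\section{Quaternionic Shimura Varieties}\label{sec:shimura}

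A point of $X_U$ has a representative $[z,b]$ with $z\in(\mc H^+)^\Sigma$. Right translation by $b$ identifies $X_{bUb^{-1}}$ with $X_U$. So we may replace $R$ by $B\cap b\widehat Rb^{-1}$ and assume $b=1$. The point then lies on the component
\[X^+=(R^\times_+/\OO_F^\times)\backslash(\mc H^+)^\Sigma,\]
regarded as an orbifold, where $R_+^\times$ is the group of units of totally positive norm.

We recall the unitary datum of \cite[\S2]{Car86}. Fix a prime $p$ and an imaginary quadratic field $K\subset\C$ in which $p$ splits. Let $V\coloneqq B\otimes_\Q K$, viewed as a left module over itself. Write $x\mapsto\bar x$ for the product of the canonical involution and complex conjugation. The group
\[G'\coloneqq\{x\in(B\otimes K)^\times:x\bar x\in\mathbb G_m\}\]
acts on $V$ by $y\mapsto y\bar x$ and has the same derived group as $G$. Let $h'_z(\zeta)$ be $h_z(\zeta)\otimes1$ at the places in $\Sigma$, and $1\otimes\zeta$ at the other real places.

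For $\beta=-\bar\beta$ in $V$, the reduced trace to $\Q$ gives an alternating form $\langle x,y\rangle=\Tr(\beta x\bar y)$. By weak approximation, choose $\beta$ to be a unit of $R\otimes\OO_K\otimes\Z_p$ and close to $h'_z(i)^{-1}$ at infinity. The form is then a polarization, and its adjoint involution preserves $R\otimes\OO_K\otimes\Z_p$. The two factors of $V\otimes\Q_p=B_p\times B_p$ are isotropic and dual to each other. Let
\[\Lambda\coloneqq R_p\oplus R_p^\vee,\qquad R_p\coloneqq R\otimes\Z_p,\]
and let $U'_p$ be the stabilizer of this self-dual lattice. Choose a small $U'^p$ normalized by $R_+^\times$. Let $X'$ be the neutral component of the resulting PEL Shimura variety. It is the quotient of $(\mc H^+)^\Sigma$ by a congruence subgroup of the norm one units of $R$, and $X'\to X^+$ is a finite \'etale Galois cover defined over $L$.

\section{Integral Models}\label{sec:models}

\subsection{Carayol's Construction}

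Write $\OO_{L,(p)}\coloneqq\OO_L\otimes\Z_{(p)}$. The lattice $\Lambda$ defines a moduli scheme over $\OO_{L,(p)}$ (see \cite[Def.~6.9]{RZ96}). It classifies abelian schemes of dimension $4g$ up to prime-to-$p$ isogeny, with an action of $R\otimes\OO_K$ satisfying the Kottwitz condition, a compatible prime-to-$p$ polarization, and a $U'^p$-level structure. Here an action of a hereditary order is equivalent to a periodic chain as in \cite{RZ96}. Let $\mc X'$ be the closure of $X'$ in this scheme, and let $\mc A$ be the universal abelian scheme.

\begin{defn}\label{def:model}
A \emph{Carayol model} of $X_U$ is a flat separated Deligne--Mumford stack $\mc X_U$ of finite type over the integers of a number field, with generic fiber $X_U$, which has the following property. For every prime $p$ and every geometric component $X^+$, the data of Section \ref{sec:shimura} can be chosen so that $X'\to X^+$ extends, over some $\OO_{L,(p)}$, to a finite \'etale cover by $\mc X'$ of a component of $\mc X_U$.
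\end{defn}

This is the usual transfer of integral models (see \cite{Car86} and \cite[\S3.4]{Kis10}). Explicitly, an element of $R_+^\times$ acts on the moduli problem by translating the level structure and rescaling the polarization by its reduced norm. So the Galois group of $X'/X^+$ acts on $\mc X'$, and the quotient stack is the model at $p$. For all but finitely many $p$ this is the integral canonical model of \cite{Kis10}, which is independent of $K$ and comes from a single model over some $\OO_L[1/N]$. One glues in the finitely many remaining primes. Theorem \ref{thm:main} holds for every Carayol model.

\subsection{The Local Model}

Let $D$ and $Q$ be the summands of $H_1^{\mathrm{dR}}(\mc A)$ and $\Lie\mc A$ on which $K$ acts through its inclusion in $L$. We have an exact sequence of vector bundles
\[0\to\mc F\to D\to Q\to0.\]
Here $Q$ has rank $2r$, and on the generic fiber $F$ acts on it through $\Sigma$.

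Let $O$ be the completed strict henselization of $\OO_L$ at a prime above $p$, and let $\wp$ be the induced prime of $K$. Over $O$, the bundle $D$ is the Dieudonn\'e module of $\mc A[\wp^\infty]$. The other half of $\mc A[p^\infty]$ is its dual. So the deformation problem is of EL type, and the following results of \cite[Ch.~3]{RZ96} hold for all $p$. Locally, $D$ is free of rank one over $R\otimes\OO_{\mc X'}$. The scheme of its trivializations is smooth both over $\mc X'_O$ and over the local model $\mathbb M$. This is the closure, in the Grassmannian of quotients of $R\otimes O$, of the generic fiber $(\mathbb P^1)^\Sigma$.

The scheme $\mathbb M$ is a product over the local factors of $\OO_F\otimes O$, and we describe one factor. It corresponds to a prime $\mf p$ with uniformizer $\pi$ and an embedding of its residue field. Let $S$ be the set of $\sigma\colon F\to L$ inducing this embedding, and put
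\[\chi(T)\coloneqq\prod_{\sigma\in S\cap\Sigma}(T-\sigma\pi),\qquad k\coloneqq|S\cap\Sigma|,\qquad\epsilon\coloneqq\ord_{\mf p}\mf d_R\in\{0,1\}.\]
The corresponding factor of $R\otimes O$ is the quotient by $\prod_{\sigma\in S}(T-\sigma\pi)$ of
\[\mc R\coloneqq\begin{pmatrix}O[T]&O[T]\\T^\epsilon O[T]&O[T]\end{pmatrix}.\]
This includes the primes ramified in $B$, because the residue field of $O$ is algebraically closed. The matrix $\Pi\coloneqq\begin{psmallmatrix}0&1\\T^\epsilon&0\end{psmallmatrix}$ normalizes $\mc R$. We write $e_{ij}$ for the matrix units. For Hilbert modular varieties of maximal level, the first assertion below is due to Deligne and Pappas \cite{DP94}.

\begin{prop}\label{prop:model}
Each factor of $\mathbb M$ is a normal local complete intersection. It is smooth along a dense open subset of its special fiber with the following property. Every $O$-point reducing into this subset is the quotient by the left ideal $\mc R\diag(1,\chi)$, up to right multiplication by a unit and conjugation by $\Pi$.
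\end{prop}
\begin{proof}
Let $\mc Z$ classify the left ideals $I$ of base changes of $\mc R$ for which $e_{11}(\mc R/I)$ and $e_{22}(\mc R/I)$ are locally free of rank $k$. Over an algebraically closed field $\mc R$ is hereditary, so $I$ is projective. The equality of the two ranks makes $I$ locally free of rank one. Thus $\mathrm{Ext}^1(I,\mc R/I)=0$ and $\Hom(I,\mc R/I)$ has dimension $2k$. So $\mc Z$ is smooth over $O$ of relative dimension $2k$.

Let $\mc Z_\chi\subset\mc Z$ be the subscheme where $T$ has characteristic polynomial $\chi$ on $e_{11}(\mc R/I)$. It is cut out by $k$ equations. Its generic fiber is $(\mathbb P^1)^k$, since the roots of $\chi$ are distinct and nonzero. After $T$-adic completion, the points of its special fiber are the principal left ideals whose generator has determinant of order $k$. By the Cartan and Iwahori decompositions, the orbits of the unit group on them are represented by
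\[\diag(T^i,T^j)\quad(i+j=k),\qquad\text{and, if $\epsilon=1$,}\quad\Pi\diag(T^i,T^j)\quad(i+j=k-1).\]
Such an orbit has dimension $|i-j|$. So the special fiber has dimension $k$, and $\mc Z_\chi$ is a flat local complete intersection. By flatness it is the factor of $\mathbb M$.

The orbits of dimension $k$ are those of $\diag(1,T^k)$ and of its conjugate by $\Pi$, and their union is dense. Consider the open set where $e_{12}$ and $e_{22}$ generate $\mc R/I$ over the polynomial ring in $T$. It consists of the ideals generated by $\begin{psmallmatrix}1&y\\0&\chi\end{psmallmatrix}$, with $y$ a polynomial modulo $\chi$. So it is an affine space containing $\diag(1,T^k)$, and a unipotent matrix moves $y$ to $0$. This proves the second assertion. Normality follows from Serre's criterion.
\end{proof}

In particular $\mc X'$ is normal, and the dualizing sheaves of $\mc X'$ and $\mc X_U$ are line bundles which commute with base change.

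\section{\texorpdfstring{$p$}{p}-Divisible Groups}\label{sec:local}

In this section we write $F,E$ for $F_{\mf p},E_{\mf p}$ and use the notation of Theorem \ref{thm:local}. Let $W\coloneqq W(\overline{\mathbb F}_p)$. Let $L/W[1/p]$ be a finite extension containing the images of all embeddings of $E$, with degree $e_L$ and uniformizer $\varpi$.

\subsection{Kisin Modules}

Put $\fS\coloneqq W[[u]]$, with Frobenius $\varphi(u)=u^p$ and surjection $\fS\to\OO_L$ given by $u\mapsto\varpi$. Base change by $\varphi$ is exact and multiplies lengths by $p$. The rings $\fS_F\coloneqq\OO_F\otimes_{\Z_p}\fS$ and $\fS_E\coloneqq\OO_E\otimes_{\Z_p}\fS$ are products of power series rings over discrete valuation rings. Their factors are indexed by the maps from $\OO_F$ and $\OO_E$ to $\overline{\mathbb F}_p$. Write $N\colon\fS_E\to\fS_F$ for the norm.

An embedding $\tau$ extends to a surjection $\fS_E\to\OO_L$. Its kernel is generated by an element $\xi_\tau$, which is an Eisenstein polynomial of degree $e_L/e_E$ in the factor $[\tau]$ and is $1$ in the other factors. Define
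\[t_m\coloneqq\prod_{j=0}^{m-1}\prod_{\tau\in\psi}\varphi^j(\xi_\tau)\in\fS_E.\]
The \emph{content} $c(t)\subset\fS_F$ of $t\in\fS_E$ is the ideal generated by its two coordinates in an $\OO_F$-basis of $\OO_E$. Fix an $\OO_F$-linear surjection $\mu\colon\OO_E\to\OO_F$ with kernel $\OO_F$. The pairing $\mu(xy)$ is perfect, so $c(t)=\mu(t\fS_E)$. In particular $c(t)$ is unchanged when $t$ is multiplied by a unit. Set
\[\delta_{n,m}\coloneqq\frac{p-1}{e_Lp^m}\len\fS_F/(c(t_m),\pi^n),\qquad N_n\coloneqq e_L\cdot\#(\OO_E/\pi^n)^\times.\]

\begin{thm}\label{thm:length}
For all $m,n\ge1$ we have $0\le\delta_n(\psi)-\delta_{n,m}\le nk/(ep^m)$. If $p^m>nkN_n/e$, then
\[\delta_n(\psi)=\lceil N_n\delta_{n,m}\rceil/N_n.\]
Moreover, the isogeny $H_0\to H_n\coloneqq H_0/G_n$ induces a map of Dieudonn\'e modules over $\OO_L$ whose determinant over $\OO_F\otimes\OO_L$ is $\pi^n$ times a unit, for $L$ large.
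\end{thm}

We use the classification of $p$-divisible groups due to Kisin \cite{Kis06}, and to Kim, Lau and Liu for $p=2$ (see \cite[Thm.~2.12]{KM16}). It is an anti-equivalence $H\mapsto\fM(H)$ from $p$-divisible groups over $\OO_L$ to finite free $\fS$-modules with a map $\varphi^*\fM\to\fM$ whose cokernel is an $\OO_L$-module. This cokernel is $\omega_H$, and $\varphi^*\fM\otimes_\fS\OO_L$ is the contravariant Dieudonn\'e module over $\OO_L$. The \'etale $\varphi$-module of $\fM(H)$ is that of the dual of $T_pH$. In particular, if $H[p^n]$ has constant generic fiber, then functorially
\begin{equation}\label{eq:etale}
\fM(H)[1/u]/p^n\cong\Hom(T_pH,\fS[1/u]/p^n).
\end{equation}

\begin{proof}
We first note that $\delta_{n,m}$ does not depend on $(L,\varpi)$. The map $\fS\to A_{\inf}$ given by $u\mapsto[\varpi^\flat]$ is flat \cite[Lem.~4.30]{BMS18} and commutes with $\varphi$. In $\OO_E\otimes A_{\inf}$, the element $\xi_\tau$ generates the kernel of the canonical map to $\OO_{\C_p}$ defined by $\tau$. So if $Y=\fS_F/(c(t_m),\pi^n)$, the module $Y'=Y\otimes_\fS A_{\inf}$ is independent of choices. By flatness, $\len(Y)/e_L$ is the sum of the valuations of the Fitting ideals of the $\OO_{\C_p}^\flat$-modules $p^iY'/p^{i+1}Y'$.

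We may therefore enlarge $L$ until $H_0[p^n]$ and $H_n[p^n]$ have constant generic fibers. Write $\fM_n\subset\fM_0$ for the two Kisin modules and $\fN\coloneqq\fM_0/\fM_n$. Since $\fS_E$ and $\fS_F$ are regular, $\fM_0$ is free of rank one over $\fS_E$ and $\fM_n$ is free of rank two over $\fS_F$; the ranks follow from \eqref{eq:etale}. The cokernel $\omega_{H_0}$ is $p$-torsion free with characters $\psi$. So the image of Frobenius generates $t_1\fM_0$, and the image of its $m$-th iterate generates $t_m\fM_0$.

The module $\fN$ is killed by $\pi^n$ and has projective dimension one over $\fS$, so it has no $u$-torsion. The dual of $T_pH_n=\OO_E+\pi^{-n}\OO_F$ under $\mu(xy)$ is the kernel of $\mu$ modulo $\pi^n$. By \eqref{eq:etale}, we can thus identify $\fM_0[1/u]/\pi^n\to\fN[1/u]$ with
\[\mu\colon\fS_E[1/u]/\pi^n\to\fS_F[1/u]/\pi^n.\]
The determinant of $\fM_n\to\fM_0$ over $\fS_F$ divides a power of $\pi$, which is prime in each factor. This description shows that it is $\pi^n$ times a unit, and the last assertion follows.

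Let $y\in(\fS_E[1/u]/\pi^n)^\times$ be the image of a basis of $\fM_0$. Then $\fN=\mu(y\fS_E)$, and the $m$-th iterate of Frobenius on $\fN$ has cokernel $\mu(y\fS_E)/\mu(yt_m\fS_E)$. A fixed power of $u$ makes both $y$ and $y^{-1}$ integral. So this cokernel has length
\[\len\fS_F/(c(t_m),\pi^n)+O(1)\qquad(m\to\infty).\]
On the other hand, $\varphi^*\fN\to\fN$ is injective, since it is an isomorphism after inverting $u$. Its cokernel is $\omega_{H_0}/\omega_{H_n}=\omega_{G_n}$, of length $e_L\delta_n$. So the cokernel of the $m$-th iterate has length $e_L\delta_n(p^m-1)/(p-1)$. Hence $\delta_{n,m}\to\delta_n$. In particular $\delta_n$ depends only on $\psi$ and $n$.

From $t_{m+1}=t_1\varphi(t_m)$ we get
\[N(t_1)\,c(\varphi t_m)\subset c(t_{m+1})\subset c(\varphi t_m).\]
As $\fS_F/(Nt_1,\pi^n)$ has length $nke_L/e$, it follows that
\[0\le\delta_{n,m+1}-\delta_{n,m}\le(p-1)nk/(ep^{m+1}).\]
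Summing gives the stated inequality. Finally, over the original $L$, the module $(\fS_E,t_1\varphi)$ defines a group $H_0$ of type $\psi$. Galois acts on $H_0[\pi^n]$ through $(\OO_E/\pi^n)^\times$. So $G_n$ is defined over an extension of $W[1/p]$ of degree dividing $N_n$, and $N_n\delta_n\in\Z$.
\end{proof}

\subsection{Contents of Products}

We call the elements $\xi=\varphi^j(\xi_\tau)$, for $\tau\in\psi$ and $j\ge0$, the \emph{legs}, and we call $j$ the \emph{level}. Such a leg is Eisenstein of degree $p^je_L/e_E$ in the factor $\Fr^j[\tau]$. The map $\fS_F\to\fS_E/\xi$ is surjective. Hence $c(\xi)=(1)$, and comparing Fitting ideals gives $\fS_F/N\xi\cong\fS_E/\xi$. Up to a unit, $N\xi$ is an Eisenstein polynomial of degree $p^je_L/e$ in the factor $\Fr^j[\tau]_F$.

For distinct legs, put $(\xi\cdot\xi')\coloneqq\len\fS_E/(\xi,\bar\xi')$. Two Eisenstein polynomials of different degrees generate an ideal whose colength is the smaller degree. So for $i\ge1$,
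\begin{equation}\label{eq:pairs}
\begin{split}
(\varphi^j\xi_\tau\cdot\varphi^j\xi_{\tau'})&=p^je_L\lambda(\tau,\bar\tau'),\\
(\varphi^j\xi_\tau\cdot\varphi^{j-i}\xi_{\tau'})&=\begin{cases}p^{j-i}e_L/e_E&\text{if }\Fr^i[\tau]=[\bar\tau'],\\0&\text{otherwise.}\end{cases}
\end{split}
\end{equation}
Write $C(t)\coloneqq\fS_F/c(t)$. The injectivity in the next lemma is a simple case of linkage of complete intersections.

\begin{lem}\label{lem:link}
Let $t$ be a product of distinct legs, and let $\xi$ be another leg. There is an exact sequence
\[0\to C(t)\xrightarrow{\ N\xi\ }C(\xi t)\to\fS_E/(\xi,\bar t)\to0.\]
Consequently $\len C(t)$ is the sum of $(\xi\cdot\xi')$ over the unordered pairs of legs in $t$.
\end{lem}
\begin{proof}
Work over the factor $A$ of $\fS_F$ in which $x\coloneqq N\xi$ is not a unit. The matrix of multiplication by $\xi$ has a unit entry and determinant $x$, so it is equivalent to $\diag(1,x)$. Hence $c(t)=(\alpha,\beta)$ and $c(\xi t)=(\alpha,x\beta)$ for some $\alpha,\beta\in A$.

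Choose $\alpha_0\in A$ with $\alpha_0\equiv t\pmod{\bar\xi}$. Then $\xi t\equiv\alpha_0\xi\pmod x$, so $(\alpha,x)=(\alpha_0,x)$. Thus
\[A/(\alpha,x)\cong\fS_E/(\bar\xi,t)\cong\fS_E/(\xi,\bar t).\]
This has finite length by \eqref{eq:pairs}, so the prime $x$ does not divide $\alpha$. Therefore multiplication by $x$ embeds $A/(\alpha,\beta)$ in $A/(\alpha,x\beta)$, with cokernel $A/(\alpha,x)$. The last claim follows by induction, because $\fS_E/\xi$ is a discrete valuation ring.
\end{proof}

Put $C_m\coloneqq C(t_m)$. Summing \eqref{eq:pairs} gives $\frac{p-1}{e_Lp^m}\len C_m\to\delta_\infty$. By Theorem \ref{thm:length},
\begin{equation}\label{eq:tail}
\delta_\infty-\delta_n=\lim_{m\to\infty}\frac{p-1}{e_Lp^m}\len(\pi^nC_m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}(1)]
Fix a factor $A$ of $\fS_F$. By hypothesis, the legs of $t_m$ lying over $A$ have distinct levels. List them as $\xi_1,\dots,\xi_M$ by decreasing level. Their norms $x_i$ have degrees $v_i$ with $v_{i+1}\le v_i/p$.

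Let $C=C(\xi_1\cdots\xi_M)$. The content of $\xi_1\cdots\xi_M$ contains that of its multiple $\xi_1x_2\cdots x_M$. So $C$ is a quotient of $A/(x_2\cdots x_M)$. Hence $C/\pi C$ and $C/x_1C$ have length at most $v_2+\dots+v_M<v_1$. The kernels of $\pi$ and $x_1$ on $C$ have these same lengths, so both are killed by $u^{v_1}$. Modulo $u^{v_1}$, the element $x_1$ is a unit times $\pi$. So the two kernels coincide, and Lemma \ref{lem:link} gives
\[\pi C\cong x_1C\cong C(\xi_2\cdots\xi_M).\]
By induction $\pi^nC\cong C(\xi_{n+1}\cdots\xi_M)$, and therefore
\[\len(C/\pi^nC)=\sum_{i\le n}\ \sum_{l>i}(\xi_i\cdot\xi_l).\]
The leg $\varphi^j\xi_\tau$ is among the first $n$ over its factor exactly when $m-s_n(\tau)\le j<m$. By \eqref{eq:pairs}, its inner sum is $p^je_L(w(\tau)+o(1))$ as $m\to\infty$. Summing over $j$ and $\tau$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(3)]
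Put $d\coloneqq p^me_L/e$. Adding the legs of level $m$ one at a time embeds $C_m$ in $C_{m+1}$. The quotient has a filtration with $k$ graded pieces, of total length at most $p^me_L\delta_\infty=e\delta_\infty d$. Each piece is a quotient of a discrete valuation ring in which $\pi$ has valuation $d$. So $\pi^{n_0}$ kills $C_{m+1}/C_m$. By \eqref{eq:tail} we get $\delta_\infty-\delta_{n+n_0}\le(\delta_\infty-\delta_n)/p$ for $n\ge0$, where $\delta_0=0$. This gives the inequality.

Next, $C_m\cong yC_{m+f}$ for $y=N(t_{m+f}/t_m)$. In each factor of $\fS_F$, the element $y$ is a unit times a product of $k$ Eisenstein polynomials of degree at least $d$. So $y$ is a unit times $\pi^k$ modulo $u^d$. If $\delta_\infty-\delta_n<(p-1)/(eq)$ and $m$ is large, then $\pi^nC_{m+f}$ has length less than $d$, and $u^d$ kills it. Hence
\[\pi^nC_m\cong y\pi^nC_{m+f}=\pi^{n+k}C_{m+f}.\]
The recursion now follows from \eqref{eq:tail}.
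\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(4)]
Let $p\equiv1\pmod6$, let $E=\Q_p(\theta)$ with $\theta^6=p$, and let $F=\Q_p(\pi)$ with $\pi=\theta^2$. Take $L=W[1/p](\varpi)$ with $\varpi^6=p$. The embeddings $\theta\mapsto\zeta\varpi$ are indexed by the sixth roots of unity $\zeta\in\Z_p$, and conjugation is $\zeta\mapsto-\zeta$. They all have the same reduction, and any two have distance $1/6$. Up to units the legs are $\zeta u^{p^j}-\theta$. So for $k=3$, up to a unit,
\[t_m\equiv u^{3(p^m-1)/(p-1)}\Big(1-\theta\sum_{\zeta\in\psi}\zeta^{-1}\sum_{j<m}u^{-p^j}\Big)\pmod\pi.\]
For $\psi=\{1,\zeta_3,\zeta_3^2\}$ the sum over $\zeta$ vanishes, and $\delta_1=\frac12$. For $\psi=\{-1,\zeta_3,\zeta_3^2\}$ it is $-2$. The length drops by $p^{m-1}$, and $\delta_1=\frac12-\frac{p-1}{6p}$.
\end{proof}

\subsection{Newton Polygons}

Fix a factor $A$ of $\fS_F$. For real $s>0$, define a valuation on $A$ by $\nu_s(\sum a_ju^j)\coloneqq\min_j(j+s\ord_\pi a_j)$. Let $\ini_s$ denote the initial form in the graded ring $\overline{\mathbb F}_p[\pi,u]$. The function $s\mapsto\nu_s(\alpha)$ is concave and nondecreasing. Its limit $\nu_\infty(\alpha)$ is the $u$-adic order of $\alpha$ modulo $\pi$. We use three elementary facts.

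First, suppose that $\nu_s(\alpha)=\sum_i\min(s,v_i)$ for all $s$, with distinct positive integers $v_i$. By Weierstrass preparation and the Newton polygon, $\alpha$ is a unit times a product of Eisenstein polynomials of degrees $v_i$.

Second, let $x$ be Eisenstein of degree $v$, and let $\val_x$ be the normalized valuation of $A/x$. Then $\val_x(\beta)\ge\nu_v(\beta)$, with equality exactly when $\ini_v(x)$ does not divide $\ini_v(\beta)$.

Third, put $\ell_n(\alpha,\beta)\coloneqq\len A/(\alpha,\beta,\pi^n)$. Suppose that $\nu_\infty(\beta)$ is finite and at most $\nu_\infty(\alpha)$. Then $\alpha-\gamma\beta=\pi\alpha^\dagger$, where $\gamma$ is a unit times $u^{\nu_\infty(\alpha)-\nu_\infty(\beta)}$, or $\gamma=0$ if $\pi\mid\alpha$. Since $\pi$ is a nonzerodivisor modulo $\beta$,
\begin{equation}\label{eq:euclid}
\ell_n(\alpha,\beta)=\nu_\infty(\beta)+\ell_{n-1}(\alpha^\dagger,\beta).
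\end{equation}
Comparing $\nu_s(\alpha)$ with $\nu_s(\gamma\beta)$ shows that
\begin{equation}\label{eq:initial}
\ini_s(\alpha^\dagger)=\ini_s(\alpha)/\pi\quad\text{if}\quad\nu_\infty(\alpha)-\nu_s(\alpha)>\nu_\infty(\beta)-\nu_s(\beta).
\end{equation}

\begin{lem}\label{lem:newton}
Let $x_1,\dots,x_M$ be Eisenstein polynomials of degrees $v_1>\dots>v_M$, and let $\alpha=\prod x_i$. Suppose that $\kappa\ge0$ and $\val_{x_i}(\beta)=\val_{x_i}(\alpha/x_i)+\kappa v_i$ for all $i$. Then
\[\ell_n(\alpha,\beta)=\sum_{i=1}^Mv_i\min(n,\kappa+2i-2).\]
\end{lem}
\begin{proof}
We induct on $n$, the cases $n=0$ and $M=0$ being trivial. The ring $A/\alpha$ embeds in $\prod A/x_i$. So after changing $\beta$ modulo $\alpha$, we may assume that $\beta=\sum y_i\alpha/x_i$, with $y_i$ a unit times $u^{\kappa v_i}$.

If $\kappa\ge1$, then $\pi$ divides $y_i$ modulo $x_i$. So $\beta\equiv\pi\beta'\pmod\alpha$, where $\beta'$ satisfies the hypothesis with $\kappa-1$. Then $\ell_n(\alpha,\beta)=\sum v_i+\ell_{n-1}(\alpha,\beta')$, as required.

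Now let $\kappa<1$. Then $\ell_1(\alpha,\beta)=\nu_\infty(\beta)=\kappa v_1+\sum_{i\ge2}v_i$, which settles $n=1$. Since $\kappa v_i-\min(s,v_i)\ge-(1-\kappa)s$, we have
\begin{equation}\label{eq:beta}
\nu_s(\beta)\ge\nu_s(\alpha)-(1-\kappa)s.
\end{equation}
So \eqref{eq:initial} applies for $s<v_1$. It gives $\nu_s(\alpha^\dagger)=\sum_{i\ge2}\min(s,v_i)$ for these $s$, and hence for all $s$ by concavity. Thus $\alpha^\dagger$ is a unit times $\prod_{i\ge2}x_i^\dagger$, with $x_i^\dagger$ Eisenstein of degree $v_i$. By \eqref{eq:initial} again, $\ini_{v_i}(x_i^\dagger)=\ini_{v_i}(x_i)$.

At $s=v_i$, the right side of \eqref{eq:beta} equals $\val_{x_i}(\beta)$. So $\val_{x_i}(\beta)=\nu_{v_i}(\beta)$, and the second fact gives $\val_{x_i^\dagger}(\beta)=\val_{x_i}(\beta)$ for $i\ge2$. As $\nu_\infty(\beta)\ge\nu_\infty(\alpha^\dagger)$, we can write $\beta\equiv\pi\beta^\dagger\pmod{\alpha^\dagger}$. Then
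\[\val_{x_i^\dagger}(\beta^\dagger)=\val_{x_i}(\beta)-v_i=\val_{x_i^\dagger}(\alpha^\dagger/x_i^\dagger)+\kappa v_i.\]
Two applications of \eqref{eq:euclid} and the induction hypothesis give, for $n\ge2$,
\[\ell_n(\alpha,\beta)=\kappa v_1+2\sum_{i\ge2}v_i+\sum_{i\ge2}v_i\min(n-2,\kappa+2i-4).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(2)]
Take $m\ge f$. Over a factor $A$, the legs of $t_m$ come in pairs $\xi_i,\xi_i'$ of equal level. Their norms have degree $v_i=q^{1-i}v_1$, and $(\xi_i\cdot\xi_i')=\kappa v_i$. The top levels over the $f$ factors are $m-f,\dots,m-1$, so
\begin{equation}\label{eq:top}
\frac{p-1}{e_Lp^m}\sum_Av_1=\frac{q-1}{eq}.
\end{equation}
For $\kappa>0$ it thus suffices to find generators $\alpha,\beta$ of $c(t_m)$ as in Lemma \ref{lem:newton}. Write $A_E\coloneqq A\otimes_{\OO_F}\OO_E$.

Suppose that $\kappa>0$ and $E/F$ is split or inert. Then $A_E=A\times A$, and $\xi_i,\xi'_i$ lie in different factors. So $t_m=(\prod x_i,\prod x'_i)$, with $x_i,x_i'$ Eisenstein of degree $v_i$. We have $\val_{x_i}(x_i')=\kappa v_i$, and $\val_{x_i}(x_l')=\min(v_i,v_l)=\val_{x_i}(x_l)$ for $l\ne i$. So the lemma applies.

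Suppose that $E/F$ is ramified, which forces $\kappa>0$. Let $\theta$ be a uniformizer of $E$ and take $\mu(a+b\theta)=b$. The ring $A$ surjects onto $A_E/\xi_i$ and $A_E/\xi_i'$. So after multiplying the legs by units we can write
\[\xi_i=\theta-a_i,\qquad\xi'_i=\bar\xi_i+y_i,\]
where $a_i,y_i\in A$ are units times $u^{v_i/2}$ and $u^{\kappa v_i}$. Indeed, the right sides can be chosen divisible by the legs, and modulo $u$ all these elements are uniformizers. It follows that $\mu(\xi_i\xi'_i)=y_i$.

Write $t\coloneqq\prod\xi_i\xi_i'=\alpha+\beta\theta$, and extend $\nu_s$ to $A_E$ by $\nu_s(\theta)=s/2$. For $s\ne v_l$, the form $\ini_s(\xi_l\xi'_l)$ is a constant times $\theta^2$ or $u^{v_l}$. If the initial form of $a+b\theta$ is even in $\theta$, it equals that of $a$. Hence $\nu_s(\alpha)=\sum\min(s,v_i)$ for all but finitely many $s$, and then for all $s$. So $\alpha$ is a unit times $\prod x_i$, with $x_i$ Eisenstein of degree $v_i$.

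Fix $i$ and write $t=\xi_i\xi'_i\,z$ with $z=z_0+z_1\theta$. At $s=v_i$, the initial forms of $z_0$ and $Nz$ are monomials. Their weights are $\nu$ and $2\nu$, where $\nu=\val_{x_i}(\alpha/x_i)$. Applying $\mu$ to
\[N(z)\,\xi_i\xi'_i=t\bar z\equiv\beta\theta\bar z\pmod{x_i}\]
gives $N(z)y_i\equiv\beta z_0\pmod{x_i}$. So $\val_{x_i}(\beta)=\nu+\kappa v_i$, and the lemma applies again.

Finally let $\kappa=0$. Then $A_E=A\times A$ and $[\tau]=[\tau']$. If $E/F$ is split, all legs lie in one factor and $c(t_m)=(1)$. If it is inert, the pairs alternate between the factors. So $c(t_m)=(\alpha,\beta)$ with
\[\nu_s(\alpha)=2\sum_{i\text{ odd}}\min(s,v_i),\qquad\nu_s(\beta)=2\sum_{i\text{ even}}\min(s,v_i).\]
For $s<v_1$, \eqref{eq:initial} gives $\nu_s(\alpha^\dagger)=\nu_s(\alpha)-s$. Since $v_1\ge2v_2$, we get $\nu_\infty(\alpha^\dagger)\ge\nu_\infty(\alpha)-v_1\ge\nu_\infty(\beta)$. Writing $x_+=\max(x,0)$, we also get, for $0<s<v_1$,
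\[\nu_\infty(\alpha^\dagger)-\nu_s(\alpha^\dagger)\ge v_1-s+2\sum_{i\ge3\text{ odd}}(v_i-s)_+>2\sum_{i\text{ even}}(v_i-s)_+.\]
So \eqref{eq:initial} applies a second time, and $\nu_s(\alpha^{\dagger\dagger})=2\sum_{i\ge3\text{ odd}}\min(s,v_i)$ for all $s$. The pair $(\beta,\alpha^{\dagger\dagger})$ has the same form as $(\alpha,\beta)$, with $v_1$ removed. Hence steps $2i-1$ and $2i$ of \eqref{eq:euclid} each contribute $2(v_{i+1}+v_{i+3}+\cdots)$. By \eqref{eq:top}, each contributes $2q^{1-i}/(e(q+1))$ to $\delta_n$.
\end{proof}

\section{Kodaira--Spencer Map}\label{sec:KS}

We return to the notation of Section \ref{sec:models}. On $\mc X'$, define the line bundle
\[\mc N\coloneqq(\det Q)^{2}\otimes\bigotimes_{\sigma\in\Sigma}(\det D_\sigma)^{-1},\]
with the Hodge metric at the archimedean places. Over $L$, the Gauss--Manin connection identifies the tangent bundle with the direct sum of the lines $\Hom_B(\mc F_\sigma,Q_\sigma)$ for $\sigma\in\Sigma$. Both $\mc F_\sigma$ and $Q_\sigma$ have rank two. So $t\otimes t\mapsto\det t$ identifies the square of this line with $(\det Q_\sigma)^2\otimes(\det D_\sigma)^{-1}$. We obtain an isomorphism $\omega_{X'}^{-2}\cong\mc N_L$.

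\begin{thm}\label{thm:KS}
This isomorphism is an isometry at every archimedean place. Over $\OO_{L,(p)}$, it extends to
\[\omega_{\mc X'}^{-2}\cong\mf a(\Sigma)^{-2}\prod_{\sigma\in\Sigma}\sigma(\mf d_R)\cdot\mc N.\]
\end{thm}
\begin{proof}
At an archimedean place, write $D_\sigma=\C^2\otimes W_\sigma$, with $B$ acting on $\C^2$. The polarization gives a flat Hermitian form of signature $(1,1)$ on $W_\sigma$, and $\mc F_\sigma$ corresponds to a definite line. The universal cover of $X'$ is the product of the discs of these lines. At a given point, choose a basis $\epsilon_1,\epsilon_2$ of $W_\sigma$ which is orthonormal for the Hodge metric, with $\epsilon_1$ spanning the line. The disc consists of the lines $\C(\epsilon_1+\zeta\epsilon_2)$ with $|\zeta|<1$. At its center, $\partial/\partial\zeta$ sends $\epsilon_1$ to $\epsilon_2$, so its determinant has norm one. In half-plane coordinates $\zeta=(z-z_0)/(z-\bar z_0)$, so $d\zeta=dz/(2i\,\mathrm{Im}\,z_0)$ also has norm one.

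For the integral statement, work over $O$. Both sides are line bundles on a normal scheme and they agree on the generic fiber. So it suffices to compare them along an $O$-point $x$ through a general point of each component of the special fiber. At such a point $\mc X'$ is smooth. The Kodaira--Spencer map
\[T_x\to\Hom_{R\otimes O}(\mc F_x,Q_x)\]
is injective modulo the maximal ideal, by the theorems of Serre--Tate and Grothendieck--Messing. Both sides are free of rank $r$, so it is an isomorphism.

We can now treat each local factor of $\OO_F\otimes O$ separately. By Proposition \ref{prop:model}, we may assume that $\mc F_x$ is generated by $\diag(1,\chi)$. Then
\[Q_x=\mc Re_{22}/\chi\cong(O[T]/\chi)^2,\qquad T_x=\Hom_{\mc R}(\mc Re_{11},Q_x)=O[T]/\chi,\]
where $1\in O[T]/\chi$ is right multiplication by $e_{12}$. The summand of $\mc F_x$ generated by $\chi e_{22}$ has no maps to $Q_x$, because its generic fiber is supported away from $\Sigma$.

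For $\sigma\in S\cap\Sigma$, let $t_\sigma\colon\mc F_\sigma\to Q_\sigma$ be right multiplication by $e_{12}$. Its determinant sends $e_{11}\wedge e_{21}$ to $e_{12}\wedge e_{22}$. Let $\vartheta$ be the Vandermonde determinant of the roots of $\chi$. The lattices $\det T_x$, $\det Q_x$ and $\det D_\sigma$ are generated respectively by
\[\vartheta\bigotimes_\sigma t_\sigma,\qquad\vartheta^2\bigotimes_\sigma(e_{12}\wedge e_{22}),\qquad\sigma(\pi)^\epsilon\,e_{11}\wedge e_{21}\wedge e_{12}\wedge e_{22}.\]
So $(\det T_x)^2$ maps onto $\vartheta^{-2}\prod_\sigma\sigma(\pi)^\epsilon\cdot\mc N_x$. The product over all local factors gives the theorem.
\end{proof}

\section{Special Points}\label{sec:points}

Let $P=[z,1]$ be a special point. Fix a prime $p$ and a cover $\mc X'$ as in Definition \ref{def:model}. We write $\equiv$ for equality of real numbers modulo $\sum_{\ell\ne p}\Q\log\ell$. A metrized line bundle over $\OO_{L,(p)}$ has a well-defined degree modulo this subgroup.

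Let $P'\in X'$ be the image of $z$, and let $A$ be the abelian variety at $P'$. Let $x\in E$ act on $V=H_1(A,\Q)$ by right multiplication by $\bar x$. This makes $V$ free of rank two over $M\coloneqq E\otimes_\Q K$, which is either a CM field or $E\times E$. The Rosati involution induces complex conjugation on $M$. Write the embeddings of $M$ as $(\tau,\pm)$, where $+$ is the inclusion of $K$ in $\C$. The complex structure on $V_\R$ comes from $M\otimes\R$ and has CM-type
\[\Psi=\{(\tau,\pm):\tau\in\phi\}\cup\{(\tau,-):\tau|_F\notin\Sigma\}.\]
In particular $A$ has good reduction over a large $L$, and $P'$ extends to an $\OO_{L,(p)}$-point of $\mc X'$. Write $\mc N(A)$ for the pullback of $\mc N$ along this point. Since $\mc X'\to\mc X_U$ is \'etale, Theorem \ref{thm:KS} gives
\begin{equation}\label{eq:height}
2h_{\widehat{\mc L}_U}(P)\equiv-\deg\mc N(A)-2a(\Sigma)+\frac rg\log d_R.
\end{equation}

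Let $\Lambda_0'$ be the largest $\OO_E$-stable sublattice of $R_p$. Choose an $\OO_M$-lattice in $V$ whose completion at $p$ is the self-dual lattice $\Lambda_0'\oplus\Lambda_0'^\vee$. It defines an abelian variety $A_0$ isogenous to $A$, with an action of $\OO_M$ and a prime-to-$p$ polarization. Define $\mc N(A_0)$ by the same formula as $\mc N(A)$. These are two lattices in the same metrized line.

\begin{prop}\label{prop:isogeny}
We have
\[\deg\mc N(A_0)-\deg\mc N(A)\equiv\frac rg\log N(\mf c_1\mf c_2)-2\Delta(\phi,\mf c_1)-2\Delta(\phi,\mf c_2).\]
\end{prop}
\begin{proof}
Fix $\iota\colon L\to\overline\Q_p$, inducing the prime $\wp$ of $K$. At $\iota$, the lattice $\mc N(A)$ is computed from $A[\wp^\infty]$, whose Tate module is $R_p$ or $R_p^\vee$. We treat each $\mf p\mid p$ separately. If $B_{\mf p}$ is a division algebra, then $R_{\mf p}$ contains $\OO_{E,\mf p}$ and nothing changes.

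Otherwise, $R_{\mf p}$ is the direct sum of its two rows. These are lattices whose right stabilizers are $R_{1,\mf p}$ and $R_{2,\mf p}$. As lattices in $E_{\mf p}$, they and their duals are therefore homothetic to $\OO_{F,\mf p}+\pi^{n_i}\OO_{E,\mf p}$, where $n_i=\ord_{\mf p}\mf c_i$. So the $\mf p$-part of $A[\wp^\infty]$ is a product $H_{n_1}\times H_{n_2}$ of groups as in Theorem \ref{thm:length}, for $\psi=(\iota\phi)_{\mf p}$.

On each factor, the quasi-isogeny from $A_0$ is the map $H_0\to H_{n_i}$. In the case of $R_p^\vee$ it is this map multiplied by $\pi^{-n_i}$. Such a scalar has no effect on $\mc N$, since it scales $(\det Q)^2$ and $\bigotimes_\sigma\det D_\sigma$ equally. The map $H_0\to H_n$ has determinant of valuation $\delta_n(\psi)$ on $Q$. By Theorem \ref{thm:length}, it has determinant of valuation $n/e$ on each $D_\sigma$. So its valuation on $\mc N$ is $2\delta_n(\psi)-n|\psi|/e$. The average of $|\psi|$ over $\iota$ is $ref/g$. Averaging and summing over $\mf p$ and $i$ gives the result.
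\end{proof}

\begin{prop}\label{prop:maximal}
We have
\[-\deg\mc N(A_0)\equiv4\sum_{\tau\in\phi}\hgt(\phi,\tau)+4a(\phi)-\frac rg\log d_{E/F}.\]
\end{prop}
\begin{proof}
For an embedding $\rho$ of $M$, let $\mc D_\rho$ be the determinant of the rank two module $H_1^{\mathrm{dR}}(A_0)_\rho$, with its Hodge metric. The module $Q$ is the image of de Rham homology in the components $(\tau,+)$ with $\tau\in\phi$. The module $D_\sigma$ is its image in the two components $(\tau,+)$ and $(\bar\tau,+)$ above $\sigma$. By Lemma \ref{lem:disc},
\[\mc N(A_0)=\mf a(\phi)^4\prod_{\tau\in\phi}\mf a(\tau,\bar\tau)^{-2}\cdot\bigotimes_{\tau\in\phi}\mc D_{(\tau,+)}\otimes\mc D_{(\bar\tau,+)}^{-1}.\]
It remains to show that $\deg\mc D_{(\bar\tau,+)}-\deg\mc D_{(\tau,+)}\equiv4\hgt(\phi,\tau)$.

The lattice of $A_0$ is a sum of two invertible $\OO_M$-modules. So $A_0$ is a product of two abelian varieties of type $(\OO_M,\Psi)$, and
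\[\deg\mc D_{\bar\rho}-\deg\mc D_\rho\equiv4\hgt(\Psi,\rho).\]
The polarization is perfect at $p$. So it identifies $\mc D_\rho\otimes\mc D_{\bar\rho}$ with the image under $\rho$ of the inverse square of the different of $M$. This identification scales the metrics by a fixed power of $2\pi$. All factors of $M$ have the same root discriminant, so $\deg\mc D_\rho+\deg\mc D_{\bar\rho}$ is independent of $\rho$. Hence
\[\deg\mc D_{(\bar\tau,+)}-\deg\mc D_{(\tau,+)}\equiv2\hgt(\Psi,(\tau,+))-2\hgt(\Psi,(\bar\tau,+)).\]
The conjugate of $(\bar\tau,+)$ is $(\tau,-)$, so the right side is $2\hgt(\Psi,(\tau,+))+2\hgt(\Psi,(\tau,-))$. For every $\gamma\in\Gal(\overline\Q/\Q)$,
\[\varepsilon_\Psi(\gamma(\tau,+))+\varepsilon_\Psi(\gamma(\tau,-))=\varepsilon_\Psi(\gamma\tau,+)+\varepsilon_\Psi(\gamma\tau,-)=2\varepsilon_\phi(\gamma\tau).\]
By Theorem \ref{thm:colmez}, the sum of heights is therefore $4\hgt(\phi,\tau)$.
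\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute Propositions \ref{prop:isogeny} and \ref{prop:maximal} into \eqref{eq:height}, and apply Proposition \ref{prop:partial}. This gives
\[2h_{\widehat{\mc L}_U}(P)\equiv4h(\phi)+\frac rg\log\big(d_Fd_RN(\mf c_1\mf c_2)\big)-2\Delta(\phi,\mf c_1)-2\Delta(\phi,\mf c_2).\]
Neither side depends on $p$. So their difference lies in $\sum_{\ell\ne p}\Q\log\ell$ for every prime $p$. The logarithms of the primes are linearly independent over $\Q$, so the difference is zero. Dividing by $4$ proves the theorem.
\end{proof}

\end{document}
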